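\documentclass[12pt, reqno]{amsart}

\usepackage{amsthm, amssymb, amsmath}
\usepackage{colonequals}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue]{hyperref}
\usepackage[margin=1in]{geometry}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{remarks}[lemma]{Remarks}

\newcommand{\PP}{{\mathbb P}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\kk}{{\mathbf k}}
\newcommand{\Kbar}{{\overline{K}}}
\newcommand{\Deltatilde}{\tilde{\Delta}}
\newcommand{\Pone}{\tilde{P}^{(1)}}
\newcommand{\defi}[1]{\textsf{#1}}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\bPic}{\mathbf{Pic}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\hh}{h}
\numberwithin{equation}{section}

\title[Quaternion algebras and rational conic bundles]{Quaternion algebras and rational conic bundles with a given quartic discriminant cover}
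\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let \(X\) be a double cover of \(\PP^1\times\PP^2\) branched along a \((2,2)\)-divisor, viewed as a conic bundle over \(\PP^2\) with smooth quartic discriminant. Suppose that its Prym curve has a rational point and that its intermediate Jacobian torsor obstruction vanishes. Frei, Ji, Sankar, Viray, and Vogt showed that \(X\) then differs from a rational conic bundle by a constant Brauer class, which is zero exactly when \(X\to\PP^1\) has a section.

We give a short proof of this theorem. A point of the Prym curve expresses one of the defining quadrics as the square of a pure quaternion. Both assertions then come from a line on an intersection of two quadrics, which we find by solving a linear system in eight unknowns.
\end{abstract}

\maketitle

\section{Introduction}

A threefold that is rational over an algebraic closure of a field \(k\) need not be rational over \(k\). One way to detect this is the \defi{intermediate Jacobian torsor (IJT) obstruction} of Hassett--Tschinkel~\cite{HT} and Benoist--Wittenberg~\cite{BW}, who used it to show that a smooth intersection of two quadrics in \(\PP^5\) is rational only if it contains a line over \(k\).

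For conic bundles over \(\PP^2\) with smooth quartic discriminant \(\Delta\), the obstruction was computed by Frei, Ji, Sankar, Viray, and Vogt~\cite{FJSVV-curves}. It depends only on the discriminant cover \(\Deltatilde\to\Delta\), which determines the generic fiber only up to a class in \(\Br k[2]\), and it can vanish for an irrational conic bundle. Their examples are double covers \(Y_{\Deltatilde/\Delta}\) of \(\PP^1\times\PP^2\). Such a threefold is a conic bundle over \(\PP^2\) with discriminant cover \(\Deltatilde/\Delta\), and it also carries a quadric surface fibration \(\pi_1\) over \(\PP^1\). Its intermediate Jacobian is the Jacobian of a genus \(2\) curve \(\Gamma\), called the \defi{Prym curve}. (Equations are recalled in Section~\ref{sec:background}.) In a second paper, the same authors proved the following result.

\begin{thm}[{\cite[Theorem 1.1]{FJSVV-Brauer}}]\label{thm:main}
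Let \(k\) be a field of characteristic not \(2\), let \(\Delta\) be a smooth plane quartic over \(k\), and let \(\varpi\colon\Deltatilde\to\Delta\) be a geometrically integral \'etale double cover. Put \(X=Y_{\Deltatilde/\Delta}\). If \(\Gamma(k)\neq\emptyset\) and the IJT obstruction vanishes for \(X\), then some conic bundle \(\psi\colon X'\to\PP^2\) with discriminant cover \(\Deltatilde/\Delta\) has both of the following properties.
\begin{enumerate}
\item \(X'\) is rational over \(k\).\label{it:rational}
\item The class \([X_\eta]-[X'_\eta]\in\Br k[2]\) is zero if and only if \(\pi_1\colon X\to\PP^1\) has a section.\label{it:section}
\end{enumerate}
\end{thm}

The proof in~\cite{FJSVV-Brauer} obtains \(X'\) from an intersection of two quadrics, given in two separate cases by explicit \(6\times6\) matrices. Part~\eqref{it:rational} is deduced from the theorem that the IJT obstruction characterizes rationality for such intersections. Part~\eqref{it:section} is proved by constructing an unramified Brauer class on an intermediate Jacobian torsor \(\Pone\) and comparing it with the class of the lines in the fibers of \(\pi_1\). This uses purity, theorems of Amitsur and Springer, and an analysis of curve classes on \(X\).

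Our purpose is to give a simpler proof, in which both parts follow from one construction. Write \(X\) as \(z^2=t_0^2Q_1+2t_0t_1Q_2+t_1^2Q_3\). A point of \(\Gamma\) lets us write \(Q_1(x)=a(x)^2\), where \(a\) is a linear form with values in the pure quaternions of a quaternion algebra \(A\) over \(k\). We take \(X'\) to be a blow-up of
\[
Z\colon\qquad a(x)y+ya(x)=2Q_2(x),\qquad y^2=Q_3(x),
\]
where \(y\) is a variable pure quaternion. Completing the square gives \([X_\eta]-[X'_\eta]=[A]\). The main step is to turn a point of \(\Pone\) into a line on \(Z\), which we do by linear interpolation at four points of \(\Deltatilde\). Projection from this line proves~\eqref{it:rational}, and Witt cancellation applied to the same line proves the harder direction of~\eqref{it:section}. The only fact about intermediate Jacobians that we need is the translation of the hypothesis into \(\Pone(k)\neq\emptyset\), which is also the starting point of the original proof.

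\begin{remarks}\hfill
\begin{enumerate}
\item The idea of taking \(X'\) to be an intersection of two quadrics blown up along a conic is from~\cite[Section 3]{FJSVV-Brauer}. Our \(X'\) has the same generic fiber as the conic bundle built there, and \([A]\) is the class denoted there by \([Q_1]\).
\item That \(Z\) contains a line can also be deduced from~\cite{HT, BW} and~\cite[Corollary 8.3]{FJSVV-curves}. As far as we know, the direct construction in Section~\ref{sec:line}, and its use for part~\eqref{it:section}, are new. The underlying correspondence between curves on a conic bundle and divisors on \(\Deltatilde\) goes back to Beauville~\cite{Beauville}. Over \(\mathbb C\), Iliev~\cite[Section 6]{Iliev} studied it for both kinds of threefold considered here. Viewing a line on \(Z\) as an isotropic plane for the generic member of the pencil is the easy direction of Amer's theorem; see~\cite[Section 2.1]{CT}.
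\item The Brauer class on \(\Pone\) has further uses in~\cite{FJSVV-Brauer} when \(\Gamma(k)=\emptyset\), notably over local fields. We do not reprove those results or the applications over \(\mathbb R\).
\end{enumerate}
\end{remarks}

\subsection{Outline}
Section~\ref{sec:background} fixes equations and states the results that we quote. In Section~\ref{sec:construction} we construct \(A\), \(Z\), and \(X'\), and in Section~\ref{sec:line} we find the line on \(Z\). Theorem~\ref{thm:main} is proved in Section~\ref{sec:proof}.

\subsection*{Notation}
All fields have characteristic different from \(2\). We put \(V=k^3\), write \(x=(u,v,w)\) for its elements, and let \(\PP^2=\PP(V)\) be the space of lines in \(V\), with generic point \(\eta\). The function field of an integral variety \(S\) is \(\kk(S)\), and we regard \(\Br k\) as a subgroup of \(\Br\kk(\PP^2)\). The symbol \((\alpha,\beta)\) denotes a quaternion algebra or its Brauer class, which is also the class of the conic \(z_0^2=\alpha z_1^2+\beta z_2^2\).

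For a quaternion algebra \(A\), let \(A_0\) be the space of pure quaternions. Squaring is a nondegenerate ternary quadratic form on \(A_0\). Its bilinear form \(\langle y,y'\rangle\colonequals\frac12(yy'+y'y)\) is the scalar part of \(yy'\). If \(c\) is a scalar and \(y\) is pure, then \(c+y\) has reduced norm \(c^2-y^2\). For these facts and for Witt cancellation, see~\cite[Chapters I and III]{Lam}.

\section{Discriminant covers and intersections of quadrics}\label{sec:background}

\subsection{Double covers of plane quartics}
A \defi{conic bundle} over \(\PP^2\) is a smooth projective threefold with a flat morphism to \(\PP^2\) whose fibers are plane conics. Its \defi{discriminant cover} parametrizes the components of the singular fibers.

Fix \(\varpi\colon\Deltatilde\to\Delta\) as in Theorem~\ref{thm:main}. By~\cite{Bruin} and~\cite[Sections 4 and 6]{FJSVV-curves}, there are quadratic forms \(Q_1,Q_2,Q_3\) on \(V\), with symmetric matrices \(M_1,M_2,M_3\), such that the varieties in the theorem are given by
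\begin{align*}
\Delta&\colon\quad F\colonequals Q_2^2-Q_1Q_3=0 &&\text{in }\PP^2,\\
\Deltatilde&\colon\quad r^2=Q_1,\quad rs=Q_2,\quad s^2=Q_3&&\text{in }\PP^4,\\
X&\colon\quad z^2=t_0^2Q_1+2t_0t_1Q_2+t_1^2Q_3&&\text{over }\PP^1\times\PP^2,\\
\Gamma&\colon\quad \rho^2=-f(t_0,t_1)&&\text{over }\PP^1,
\end{align*}
where \(f(t_0,t_1)\colonequals\det(t_0^2M_1+2t_0t_1M_2+t_1^2M_3)\). The threefold \(X\) is smooth, the sextic form \(f\) is separable, and \(\Deltatilde\subset\PP^4\) is a canonical curve of genus \(5\). We are free to make a linear change of \((t_0,t_1)\), together with the dual change of \((r,s)\).

\subsection{The IJT obstruction}
The IJT obstruction vanishes for \(X\) if each intermediate Jacobian torsor of \(X\) is isomorphic to some \(\bPic^d_\Gamma\). When \(\Gamma(k)\neq\emptyset\), this means that all of these torsors have \(k\)-points. One of them is
\[
\Pone\colonequals\{L\in\bPic^4_{\Deltatilde} : \varpi_*L\simeq\OO_\Delta(1),\ \hh^0(L)=1\},
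\]
where \(\varpi_*\) is the norm map. Precisely, we use the following.

\begin{prop}[{\cite[Theorem 6.4 and Section 6.4]{FJSVV-curves}}]\label{prop:IJT}
The variety \(\Pone\) is a torsor under the Prym variety of \(\Deltatilde/\Delta\); in particular, it is a smooth geometrically integral surface. If \(\Gamma(k)\neq\emptyset\) and the IJT obstruction vanishes for \(X\), then \(\Pone(k)\neq\emptyset\).
\end{prop}

\subsection{Three classical facts}\label{sec:classical}
Two quadratic forms in six variables define a smooth threefold in \(\PP^5\) if the determinant of their pencil is a nonzero separable binary sextic~\cite[Proposition 2.1]{Reid}. If this threefold contains a line over \(k\), then projection from the line is a birational map to \(\PP^3_k\)~\cite[Proposition 2.2]{CTSSD}. Finally, the Lang--Nishimura lemma says that a proper \(k\)-scheme has a \(k\)-point if it receives a rational map from an integral \(k\)-variety with a smooth \(k\)-point~\cite[Theorem 3.6.11]{Poonen}.

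\section{Constructing a conic bundle from a quaternion algebra}\label{sec:construction}

From now on we assume that \(\Gamma(k)\neq\emptyset\), and we choose \((t_0,t_1)\) so that a \(k\)-point of \(\Gamma\) lies over \([1:0]\). Thus \(-\det M_1\) is a square in \(k\), possibly zero.

\begin{lemma}\label{lem:sqrt}
The form \(Q_1\) has rank at least \(2\). There are a quaternion algebra \(A\) over \(k\) and a linear map \(a\colon V\to A_0\) such that \(a(x)^2=Q_1(x)\).
\end{lemma}
\begin{proof}
If \(M_1\) had rank at most \(1\), then \(t_1^2\) would divide the separable form \(f\). So in suitable coordinates \(Q_1=\alpha u^2+\beta v^2-\alpha\beta\gamma^2w^2\), with \(\alpha,\beta\in k^\times\) and \(\gamma\in k\). Take \(A=(\alpha,\beta)\), with standard generators \(\mathbf i,\mathbf j\), and put \(a(x)=u\mathbf i+v\mathbf j+\gamma w\mathbf{ij}\).
\end{proof}

Define two quadratic forms on \(V\oplus A_0\) by
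\[
q_0(x,y)\colonequals Q_3(x)-y^2,\qquad q_\infty(x,y)\colonequals Q_2(x)-\langle a(x),y\rangle,
\]
and let \(Z\subset\PP(V\oplus A_0)=\PP^5\) be their common zero locus. For an indeterminate \(T\), put \(Q_T\colonequals T^2Q_1+2TQ_2+Q_3\). Completing the square gives
\begin{equation}\label{eq:pencil}
q_0+2Tq_\infty=Q_T(x)-\bigl(y+Ta(x)\bigr)^2.
\end{equation}

The blow-up of \(\PP^5\) along the plane \(\PP(A_0)\) is a \(\PP^3\)-bundle over \(\PP^2\), whose fiber over \([x]\) consists of the points \([\tau x:y]\). Let \(X'\) be the subscheme of this bundle defined by
\begin{equation}\label{eq:Xprime}
\langle a(x),y\rangle=\tau Q_2(x),\qquad y^2=\tau^2Q_3(x),
\end{equation}
and let \(\psi\colon X'\to\PP^2\) be the projection.

\begin{prop}\label{prop:construction}
With this notation,
\begin{enumerate}
\item \(Z\) is a smooth threefold;\label{it:Zsmooth}
\item \(\psi\) is a conic bundle with discriminant cover \(\Deltatilde/\Delta\), and \(X'\) is birational to \(Z\); and\label{it:conicbundle}
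\item \([X_\eta]-[X'_\eta]=[A]\) in \(\Br\kk(\PP^2)\).\label{it:class}
\end{enumerate}
\end{prop}
\begin{proof}
By~\eqref{eq:pencil}, the determinant of \(t_1q_0+2t_0q_\infty\) is a nonzero constant times \(f(t_0,t_1)\). This proves~\eqref{it:Zsmooth}.

The forms \(a\) and \(Q_2\) have no common zero in \(\PP^2\), because \(F=Q_2^2-a^2Q_3\) would be singular there. So the first equation in~\eqref{eq:Xprime} defines a \(\PP^2\)-bundle, and the second restricts to a ternary quadratic form on it. Let \(G\) be the Gram matrix of \(y^2\) in a basis of \(A_0\), and write \(a\) as a column vector. Locally on \(\PP^2\), the determinant of the ternary form is a unit times the bordered determinant
\[
\det\begin{pmatrix}G&0&Ga\\0&-Q_3&-Q_2\\a^{\mathsf T}G&-Q_2&0\end{pmatrix}
=\det G\cdot\det\begin{pmatrix}-Q_3&-Q_2\\-Q_2&-Q_1\end{pmatrix}=-\det G\cdot F.
\]
Since \(\Delta\) is smooth, the ternary form has rank at least \(2\) at every point, and it can be written locally as \(\epsilon_1y_1^2+\epsilon_2y_2^2+\epsilon_3Fy_3^2\) with the \(\epsilon_i\) units. Hence \(X'\) is smooth and irreducible, and \(\psi\) is a conic bundle whose discriminant cover is an \'etale double cover of \(\Delta\). The open subset \(\tau\neq0\) of \(X'\) is isomorphic to \(Z\smallsetminus\PP(A_0)\), so \(X'\) is birational to \(Z\).

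It remains to compute two fibers. Let \(E\) be \(\kk(\Delta)\) or \(\kk(\PP^2)\), let \(x\in V\otimes E\) represent the generic point of \(\Delta\) or \(\PP^2\) respectively, and evaluate all forms at \(x\). Then \(a^2=Q_1\neq0\). Choose \(h\in A_0\otimes E\) orthogonal to \(a\) with \(g\colonequals h^2\neq0\). Then \(A\otimes E\simeq(Q_1,g)\), and \(a,h,ah\) is an orthogonal basis of \(A_0\otimes E\) with squares \(Q_1,g,-gQ_1\). The first equation in~\eqref{eq:Xprime} says that \(y=(\tau Q_2/Q_1)a+y_1h+y_2ah\), and the second becomes
\[
y_1^2=Q_1y_2^2-\frac{F}{gQ_1}\tau^2.
\]
For \(E=\kk(\Delta)\) we have \(F=0\), so this is a pair of lines with field of definition \(E(\sqrt{Q_1})=\kk(\Deltatilde)\). An \'etale cover of \(\Delta\) is determined by its generic fiber, so~\eqref{it:conicbundle} follows. For \(E=\kk(\PP^2)\) we obtain
\[
[X'_\eta]=(Q_1,-F/Q_1)+(Q_1,g)=(Q_1,-F/Q_1)+[A].
\]
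On the other hand, \(X_\eta\) is the conic \(z^2=Q_1(t_0+t_1Q_2/Q_1)^2-(F/Q_1)t_1^2\), whose class is \((Q_1,-F/Q_1)\). As \([A]\) is \(2\)-torsion, this proves~\eqref{it:class}.
\end{proof}

\section{A line on \texorpdfstring{\(Z\)}{Z} from a point of the Prym torsor}\label{sec:line}

This section establishes the main step of the proof.

\begin{prop}\label{prop:line}
If \(\Pone(k)\neq\emptyset\), then \(Z\) contains a line defined over \(k\).
\end{prop}

We first construct a line from a divisor in general position.

\begin{lemma}\label{lem:interpolation}
Let \(K/k\) be a field extension. Let \(\ell=\PP(W)\subset\PP^2_K\) be a line transverse to \(\Delta\) such that \(Q_1|_W\) is nondegenerate. Suppose that \(D\) is an effective divisor on \(\Deltatilde_K\) with \(\varpi_*D=\ell\cap\Delta\) and \(\hh^0(D)=1\). Then there is a \(K\)-linear map \(b\colon W\to A_0\otimes K\) such that
\[
\langle a,b\rangle=Q_2\quad\text{and}\quad b^2=Q_3\quad\text{on }W.
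\]
In other words, the graph of \(b\) is a line on \(Z_K\).
\end{lemma}

\begin{proof}
Over an algebraic closure \(\Kbar\), the divisor \(D\) consists of four points \(p_i=[x_i:r_i:s_i]\), and the \([x_i]\) are distinct points of \(\ell\). We identify \(A\otimes\Kbar\) with \(\Mat_2(\Kbar)\). We will find a \(K\)-linear map \(b\colon W\to A\otimes K\), not assumed to be pure, such that
\begin{equation}\label{eq:interpolation}
(a-r)(b+s)=0\quad\text{on }D,
\end{equation}
and then check that it has the required properties.

\textbf{Step 1}: \emph{Condition~\eqref{eq:interpolation} has a solution.}
It is a system of linear equations over \(K\) in the eight coefficients of \(b\), so it suffices to solve it over \(\Kbar\). The matrix \(m_i\colonequals a(x_i)-r_i\) has determinant \(r_i^2-Q_1(x_i)=0\). It is nonzero, since \(a(x_i)\) has trace zero, and \(a(x_i)\neq0\) by the nondegeneracy of \(Q_1|_W\). So \(m_i\) has rank \(1\), and
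\[
\Hom\bigl(W_{\Kbar},\Mat_2(\Kbar)\bigr)\longrightarrow\bigoplus_{i=1}^4m_i\Mat_2(\Kbar),\qquad b\longmapsto\bigl(m_ib(x_i)\bigr)_i
\]
is a linear map between spaces of dimension \(8\). We need \((-s_im_i)_i\) to lie in its image, so it is enough to show that the map is injective.

Suppose that some element of the kernel has a nonzero column \(\xi\colon W_{\Kbar}\to\Kbar^2\). Then \(a(x_i)\xi(x_i)=r_i\xi(x_i)\) for each \(i\). The binary cubic form \(\det(\xi,a\xi)\) therefore has four distinct zeros on \(\ell\), and so it vanishes identically. Hence \(a\xi=\mu\xi\) for a rational function \(\mu\) on \(W_{\Kbar}\), and applying \(a\) again gives \(Q_1|_W=\mu^2\). This is impossible, because a nondegenerate binary quadratic form is squarefree.

\textbf{Step 2}: \emph{Any solution has the required properties.}
Write \(b=b_0+e\), where \(b_0\) is pure and \(e\) is a scalar linear form on \(W\). Since \(m_i\neq0\), condition~\eqref{eq:interpolation} forces \(b+s\) to be singular at each \(p_i\); that is, \(b_0^2=(s+e)^2\) on \(D\). The scalar part of~\eqref{eq:interpolation} says that \(\langle a,b_0\rangle=r(s+e)\) on \(D\). Using \(rs=Q_2\) and \(s^2=Q_3\), we get
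\begin{equation}\label{eq:scalar}
re=\langle a,b_0\rangle-Q_2,\qquad 2se=b_0^2-e^2-Q_3\qquad\text{on }D.
\end{equation}
The right-hand sides are quadratic forms on \(W\). It follows that for every linear form \(\lambda\) in \(u,v,w,r,s\) over \(\Kbar\), the product \(\lambda e\) agrees on \(D\) with a quadratic form on \(W_{\Kbar}\).

By Riemann--Roch, \(\hh^0(\omega_{\Deltatilde}(-D))=\hh^0(D)=1\). So only one hyperplane of \(\PP^4\) contains \(D\), and the four points \(p_i\) are linearly independent. Given \(i\), choose \(\lambda\) to vanish at the other three points but not at \(p_i\). The corresponding binary quadratic form has three distinct zeros, so it is zero, and therefore \(e(x_i)=0\). As this holds for all \(i\), we have \(e=0\) and \(b=b_0\). Now~\eqref{eq:scalar} shows that the binary quadratic forms \(\langle a,b\rangle-Q_2\) and \(b^2-Q_3\) have four distinct zeros, so they vanish identically.
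\end{proof}

\begin{remark}
At a point of \(\Deltatilde\), the pure solutions \(y\) of \((a-r)(y+s)=0\) form the part \(\tau=1\) of one of the two lines in the fiber of \(\psi\). So~\eqref{eq:interpolation} asks for a section of \(\psi\) over \(\ell\) that meets the four components selected by \(D\). For pure \(b\), this is eight conditions on six unknowns. Allowing a scalar part makes the system square, and the hypothesis \(\hh^0(D)=1\) then forces the scalar part to vanish.
\end{remark}

\begin{proof}[Proof of Proposition~\ref{prop:line}]
Let \(K=\kk(\Pone)\), and let \(L\in\Pone(K)\) be the generic point. Since \(\hh^0(L)=1\), the scheme of effective divisors in the class \(L\) is a form of \(\PP^0\). So \(L\) is represented by an effective divisor \(D\) on \(\Deltatilde_K\), and \(\varpi_*D=\ell\cap\Delta\) for a line \(\ell=\PP(W)\) over \(K\).

The points of \(D\) lie above \(\ell\cap\Delta\), so \(L\) is algebraic over the field of definition of \(\ell\). As \(\Pone\) is a surface, that field has transcendence degree \(2\) over \(k\); in other words, \(\ell\) is the generic point of the dual plane. Thus \(\ell\) is transverse to \(\Delta\) by Bertini's theorem, and \(Q_1|_W\) is nondegenerate because \(Q_1\) has rank at least \(2\).

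Lemma~\ref{lem:interpolation} now gives a line on \(Z_K\), and hence a rational map over \(k\) from \(\Pone\) to the Fano scheme of lines on \(Z\). This scheme is proper, and \(\Pone\) is smooth with a \(k\)-point, so the Lang--Nishimura lemma completes the proof.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Let \(A\), \(Z\), and \(X'\) be as in Section~\ref{sec:construction}. By Proposition~\ref{prop:construction}, \(X'\) is a conic bundle with discriminant cover \(\Deltatilde/\Delta\), it is birational to the smooth threefold \(Z\), and \([X_\eta]-[X'_\eta]=[A]\). By Propositions~\ref{prop:IJT} and~\ref{prop:line}, \(Z\) contains a line over \(k\). Hence \(Z\) and \(X'\) are rational (Section~\ref{sec:classical}), which proves~\eqref{it:rational}. For~\eqref{it:section}, we must show that \(A\) is split if and only if \(\pi_1\) has a section.

Suppose that \(A\) is split. Then the form \(y^2\) on \(A_0\) is isometric to \(\langle1\rangle\perp H\), where \(H\) is the hyperbolic plane. By~\eqref{eq:pencil}, we have an isometry of nondegenerate forms over \(k(T)\),
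\[
q_0+2Tq_\infty\simeq Q_T\perp\langle-1\rangle\perp H.
\]
The left-hand side vanishes on the \(2\)-dimensional subspace given by the line on \(Z\), so it contains \(H\perp H\). By Witt cancellation, \(Q_T\perp\langle-1\rangle\) is isotropic. This form defines the generic fiber \(z^2=Q_T(x)\) of \(\pi_1\), so \(\pi_1\) has a rational section, which extends to a section by properness.

Conversely, suppose that \(\pi_1\) has a section. Since \(X\) is smooth, the section meets the fiber \(z^2=a(x)^2\) over \([1:0]\) in a smooth \(k\)-point \([x:z]\). The quaternion \(z+a(x)\) has reduced norm zero. It is nonzero, since any point with \(z=0\) and \(a(x)=0\) is singular on this fiber. So \(A\) is not a division algebra, and hence it is split.\qed

\end{document}
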